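\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Minty's theorem for accretive operators;\\ characterizations and extension properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every maximal accretive operator in a real Banach space is $m$-accretive if and only if the space is a Hilbert space or is hyperconvex. For accretive operators with a relatively compact domain, $m$-accretive extensions always exist exactly in Hilbert spaces and $L^1$-preduals.
\end{abstract}

\section{Introduction}

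By Minty's theorem \cite{Minty}, an accretive operator $A$ in a Hilbert space is maximal iff it is $m$-accretive, that is, iff $I+A$ is onto. In a general Banach space Zorn's lemma yields maximality, while the generation of semigroups \cite{CL1} rests on a range condition. It is therefore natural to ask in which Banach spaces Minty's theorem remains true.

It fails in some of them (see \cite{Calvert}). Crandall and Liggett \cite{CL2} showed that in $\ell^p_n$, with $n\ge2$ and $1<p\le\infty$, it holds exactly for $p=2,\infty$. Their result is analyzed further in \cite{BH}; for accretive operators in $L^\infty$ see also \cite{Ha}.

Cern\`es \cite{Cernes} proved that the theorem fails in every non-Hilbert space $X$ for which $X$ and $X^*$ are uniformly convex. Related extension problems were treated by Reich \cite{Reich}, again under geometric assumptions on the norm. The example of $\ell^\infty_n$ shows that without such assumptions the answer must be different and, to our knowledge, the general problem has remained open.

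The first aim of this paper is to solve it. We prove in Theorem \ref{main} that \emph{Minty's theorem holds in a real Banach space $X$ iff $X$ is a Hilbert space or $X$ is hyperconvex}. The hyperconvex spaces are the spaces $C(K)$ with $K$ extremally disconnected. In every other space there is a maximal accretive operator, with interior points in its domain, that does not even generate a semigroup.

The second aim is to find the spaces in which small accretive operators have $m$-accretive extensions. For operators with at most three elements these are the Hilbert spaces and the spaces with the three-ball intersection property (Theorem \ref{three}). For operators with at most four elements, or with a relatively compact domain, they are the Hilbert spaces and the $L^1$-preduals (Theorem \ref{four}).

Hilbert and hyperconvex spaces also occur together in the work of Gr\"unbaum \cite{Grunbaum} and Sch\"onbeck \cite{Sch1,Sch2} on the extension of nonexpansive maps in special classes of spaces. Their theorems do not apply here, since Minty's correspondence between accretive operators and nonexpansive maps is not available in a general Banach space. We do borrow from that work the use of extreme points to locate a common point of balls.

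Section 2 fixes the notation and lists the known results that we use. Section 3 contains an extension theorem for operators whose domain lies in a hyperconvex set. Section 4 translates the problem into intersection properties of balls. These are studied for three balls in Section 5 and for arbitrary families in Section 6. The characterizations are proved in Section 7.

\section{Preliminaries}

Throughout, $(X,\|\cdot\|)$ is a real Banach space with dual $X^*$. The real line is both Hilbert and hyperconvex, so we assume that $\dim X\ge2$. A \emph{plane} is a two-dimensional linear subspace. A \emph{ball} is a set $B(a,r):=\{x\in X\mid\|x-a\|\le r\}$ with $r\ge0$, and $B_X:=B(0,1)$. For $x,y\in X$ we set $J(x):=\{f\in B_{X^*}\mid f(x)=\|x\|\}$ and
\[
[x,y]:=\lim_{t\downarrow0}\frac{\|x+ty\|-\|x\|}{t}=\max_{f\in J(x)}f(y).
\]
The quotient is non-decreasing in $t$. For $\alpha\in\mathbb R$ and $t>0$ one has
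\begin{equation}\label{bracket}
[x,y+\alpha x]=[x,y]+\alpha\|x\|,\qquad t[x,y]\ge\|x\|-\|x-ty\|.
\end{equation}

An \emph{operator} is a non-empty set $A\subset X\times X$, with domain $D(A)$ and range $R(A)$. It is called
\begin{description}
\item[\textmd{\emph{accretive}}] if $[a-a',b-b']\ge0$ for all $(a,b),(a',b')\in A$; equivalently, if $\|a-a'\|\le\|a-a'+t(b-b')\|$ for all such pairs and all $t>0$;
\item[\textmd{\emph{maximal accretive}}] if it is accretive and has no proper accretive extension;
\item[\textmd{\emph{$m$-accretive}}] if it is accretive and $R(I+A)=X$.
\end{description}
Every $m$-accretive operator is maximal accretive. If $A$ has an $m$-accretive extension $M$ and $z\in X$, then $x:=(I+M)^{-1}z$ satisfies
\begin{equation}\label{res}
\|x-a\|\le\|z-a-b\|\qquad\forall(a,b)\in A.
\end{equation}
A map $T:D\subset X\to X$ is \emph{firmly nonexpansive} \cite{Bruck} if
\[
\|Tx-Ty\|\le\|(1-t)(Tx-Ty)+t(x-y)\|\qquad\forall x,y\in D,\ t>0.
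\]
The formula $A=\{(Tx,x-Tx)\mid x\in D\}$ defines an inclusion preserving bijection between such maps and accretive operators, with $D=R(I+A)$.

\medskip

A family of balls $B(a_i,r_i)$ is \emph{linked} if any two of them meet, that is, if $\|a_i-a_j\|\le r_i+r_j$ for all $i,j$. A non-empty set $H\subset X$ is \emph{hyperconvex} \cite{AP} if every linked family of balls with centers in $H$ has a common point in $H$. Hyperconvex metric spaces are defined through the same inequalities. Hyperconvex sets are complete but need not be convex. The space $X$ is an \emph{$L^1$-predual} if $X^*$ is isometric to some $L^1(\mu)$.

The following results are used below.
\begin{description}
\item[(F1)] $X$ is hyperconvex iff it is isometric to $C(K)$ for an extremally disconnected compact Hausdorff space $K$ \cite{Nachbin,Goodner,Kelley}.
\item[(F2)] A decreasing sequence of bounded hyperconvex sets has a non-empty intersection \cite{Baillon}.
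\item[(F3)] $X$ is an $L^1$-predual iff any four linked balls have a common point iff every linked family of balls with a relatively compact set of centers has a common point \cite[Theorem 6.1]{Lind}.
\item[(F4)] $X$ is reflexive whenever it is \emph{uniformly non-square}, that is, whenever there are no unit vectors $u_n,v_n$ with $\|u_n+v_n\|\to2$ and $\|u_n-v_n\|\to2$ \cite{James}.
\item[(F5)] A normed space is an inner product space if, for unit vectors $x,y$, the value of $\|x+y\|$ depends only on $\|x-y\|$ \cite{Sen}.
\item[(F6)] Let $\Phi:\mathbb R^n\to\mathbb R^n$ be Lipschitz. If every element of the generalized Jacobian $\partial\Phi(a)$ is invertible, then $\Phi$ is a bi-Lipschitz homeomorphism between neighborhoods of $a$ and $\Phi(a)$ \cite{Clarke}. Here $\partial\Phi(a)$ is the convex hull of all limits of derivatives $\Phi'(a_k)$ with $a_k\to a$.
\end{description}

For bounded families $a=(a_i)_{i\in I}$ in $X$ and $r=(r_i)_{i\in I}$ in $[0,\infty)$ we put
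\[
\rho(a;r):=\inf_{x\in X}\sup_{i\in I}\,(\|x-a_i\|-r_i),\quad
\rad a:=\rho(a;0),\quad
\diam a:=\sup_{i,j}\|a_i-a_j\|.
\]
The function $\rho(\cdot\,;r)$ is convex, invariant under translations of $X$, and $1$-Lipschitz for the supremum norm. Always $\rad a\ge\frac12\diam a$.

\section{Operators with domain in a hyperconvex set}

The next result is of the same type as the Debrunner--Flor extension theorem \cite{DF}, and it holds in every Banach space. The first half of its proof adapts a known argument on the fixed points of multifunctions whose values are intersections of balls (see \cite{Sine,KKM}).

\begin{theorem}\label{ext}
Let $H\subset X$ be hyperconvex and let $A$ be accretive with $D(A)\subset H$. Then $A$ has an $m$-accretive extension whose domain lies in $H$.
\end{theorem}

\begin{proof}
By Zorn's lemma we may assume that $A$ is maximal among the accretive subsets of $H\times X$. Fix $z\in X$. For $t\in(0,1]$, $p=(a,b)\in A$, and $x\in H$ put
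\[
r^t_p(x):=\|x-a+t(z-x-b)\|,
\]
\[
K_t:=\{x\in H\mid\|x-a\|\le r^t_p(x)\ \ \forall p=(a,b)\in A\}.
\]
Each $r_p^t$ is $(1-t)$-Lipschitz. For $p=(a,b)$ and $p'=(a',b')$ in $A$, accretivity gives
\begin{equation}\label{link}
r^t_p(x)+r^t_{p'}(x)\ge\|a-a'+t(b-b')\|\ge\|a-a'\|.
\end{equation}

We show that $K_t$ is non-empty and hyperconvex. Let $B(x_i,s_i)$, $i\in I$, be a linked family, possibly empty, with centers in $K_t$. The set $C:=H\cap\bigcap_iB(x_i,s_i)$ is non-empty and complete, and we must prove that it meets $K_t$. For $x\in C$ let
\[
F(x):=C\cap\bigcap_{p=(a,b)\in A}B(a,r_p^t(x)).
\]
We have $\|x_i-a\|\le r^t_p(x_i)\le r_p^t(x)+s_i$. Together with (\ref{link}), this shows that the balls defining $F(x)$ are linked. Their centers lie in $H$, so $F(x)\ne\emptyset$.

If $y\in F(x)$ and $x'\in C$, then $y\in C$ and $\|y-a\|\le r_p^t(x')+(1-t)\|x-x'\|$ for every $p=(a,b)\in A$. By hyperconvexity, $F(x')$ meets $B(y,(1-t)\|x-x'\|)$. Hence there is a sequence $(y_n)$ in $C$ with
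\[
y_{n+1}\in F(y_n),\qquad\|y_{n+2}-y_{n+1}\|\le(1-t)\|y_{n+1}-y_n\|.
\]
It converges, and its limit belongs to $C\cap K_t$.

The quotient $(r_p^t(x)-\|x-a\|)/t$ is non-decreasing in $t$, so $K_s\subset K_t$ for $s<t$. The set $K_1$ is bounded because $r^1_p$ is constant. By (F2) there is $x\in\bigcap_nK_{1/n}$. Then $x\in H$ and $[x-a,z-x-b]\ge0$ for every $(a,b)\in A$. Maximality gives $(x,z-x)\in A$, that is, $z\in R(I+A)$.
\end{proof}

\begin{corollary}\label{compact}
In an $L^1$-predual, every accretive operator $A$ with a relatively compact domain has an $m$-accretive extension with a relatively compact domain.
\end{corollary}

\begin{proof}
Let $D:=\overline{D(A)}$ and let $(E,d)\supset D$ be the injective hull of the metric space $D$. The space $E$ is compact and hyperconvex, and every nonexpansive map on $E$ that is isometric on $D$ is isometric on $E$ (see \cite{Isbell}, \cite[Section 3]{Lang}).

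Let $(e_n)$ be dense in $E$. We extend the inclusion $\varphi:D\to X$ to the points $e_n$, one at a time. If $\varphi$ is nonexpansive on $D_n:=D\cup\{e_k\mid k<n\}$, then the balls $B(\varphi(y),d(y,e_n))$, $y\in D_n$, are linked and their centers form a compact set. By (F3) they have a common point, which we take as $\varphi(e_n)$. By continuity we obtain a nonexpansive, hence isometric, map $\varphi:E\to X$. Apply Theorem \ref{ext} with $H=\varphi(E)$.
\end{proof}

\section{Intersections of balls}

For a cardinal $\kappa$ we consider two properties of $X$.
\begin{description}
\item[$(E_\kappa)$] $\rho(a;r)\le\rho(a+b;r)$ whenever $a,b,r$ are bounded families with at most $\kappa$ indices, $\inf_{i\ne j}\|a_i-a_j\|>0$, and $\{(a_i,b_i)\}_i$ is accretive.
\item[$(I_\kappa)$] $\rad a=\frac12\diam a$ for every bounded family $a$ with at most $\kappa$ indices.
\end{description}

\begin{lemma}\label{E}
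\emph{(i)} If every accretive operator with at most $n$ elements has an $m$-accretive extension, then $(E_n)$ holds.

\emph{(ii)} If every maximal accretive operator $A$ with $\operatorname{int}D(A)\neq\emptyset$ is $m$-accretive, then $(E_\kappa)$ holds for every $\kappa$.
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{res}).

(ii) Let $a,b,r$ be as in $(E_\kappa)$, with $\|a_i-a_j\|\ge\delta>0$ for $i\ne j$. For $s>0$ put
\[
b_i':=b_i+sa_i,\qquad a_i':=a_i+sb_i',\qquad\eta:=s^2\delta/4.
\]
Let $i\ne j$. By (\ref{bracket}), $[a_i-a_j,b'_i-b'_j]\ge s\delta$, whence $\|a_i'-a_j'\|\ge\|a_i-a_j\|+4\eta$. For $x\in B(a_i',\eta)$ and $y\in B(a_j',\eta)$, the second part of (\ref{bracket}) gives
\[
s[x-y,b_i'-b_j']\ge(\|a_i'-a_j'\|-2\eta)-(\|a_i-a_j\|+2\eta)\ge0.
\]
Thus $\bigcup_iB(a_i',\eta)\times\{b_i'\}$ is accretive. By assumption its maximal accretive extensions are $m$-accretive. From (\ref{res}) we get $\rho(a';r)\le\rho(a'+b';r)$. Now let $s\downarrow0$.
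\end{proof}

The next lemma is essentially known. For part (i) see \cite{AP}, \cite[Chapter IV]{Lind}, and \cite{MP}; part (ii) is a theorem of Davis \cite{Davis}. We give a proof because part (i) is needed for each cardinal separately.

\begin{lemma}\label{I}
\emph{(i)} If $(I_\kappa)$ holds, then every linked family of at most $\kappa$ balls with bounded radii has a common point.

\emph{(ii)} If $(I_\kappa)$ holds for every $\kappa$, then $X$ is hyperconvex.
\end{lemma}

\begin{proof}
(i) Let $B(a_i,r_i)$ be such a family. We may assume that it has at least three indices. Suppose that $\rho:=\rho(a;r)>0$. Let $R:=\sup_ir_i+\rho+1$ and $\varepsilon\in(0,1)$. After a translation, $\|a_i\|\le R_i:=r_i+\rho+\varepsilon$ for every $i$. Put $y_i:=a_i/R_i$. If $R_i\le R_j$, then
\begin{align*}
\|y_j-y_i\|&=\Big\|\frac{a_j-a_i}{R_j}-\Big(1-\frac{R_i}{R_j}\Big)y_i\Big\|\\
&\le\frac{R_i+R_j-2\rho}{R_j}+1-\frac{R_i}{R_j}\le2-\frac{2\rho}R.
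\end{align*}
By $(I_\kappa)$ there is $x$ with $\|x-y_i\|\le1-\rho/(2R)$ for every $i$. Then
\[
\|a_i-\rho x\|\le(R_i-\rho)\|y_i\|+\rho\|y_i-x\|\le r_i+\rho+\varepsilon-\frac{\rho^2}{2R}.
\]
For small $\varepsilon$ this contradicts the definition of $\rho$. Hence $\rho(a;r)\le0$ for every family of the kind considered.

Now let $\varepsilon>0$ and $\|x-a_i\|\le r_i+\varepsilon$ for every $i$. Fix three distinct indices, say $1,2,3$. For $k=1,2,3$, the family remains linked when its $k$-th ball is replaced by $B(x,\varepsilon)$. So there is $x_k$ with $\|x_k-x\|\le7\varepsilon/6$ and $\|x_k-a_i\|\le r_i+\varepsilon/6$ for $i\ne k$. In particular, $\|x_k-a_k\|\le r_k+13\varepsilon/6$. The point $x':=(x_1+x_2+x_3)/3$ satisfies $\|x'-x\|\le7\varepsilon/6$ and $\|x'-a_i\|\le r_i+5\varepsilon/6$ for every $i$. Iteration yields a Cauchy sequence whose limit lies in all the balls.

(ii) Let $B_k=B(a_k,r_k)$ be any linked family and set $s(c):=\sup_k\dist(c,B_k)$. This number is finite when $c$ belongs to one of the balls. By completeness, it suffices to find, for each $c$ with $s:=s(c)<\infty$, a point $c'$ with $s(c')\le s/2$ and $\|c'-c\|\le3s/2$.

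Let $\mathcal F_k$ be the family of all balls that contain $c$ and meet $B_k$, and let $T_k:=\|c-a_k\|+r_k$. By (i) there is $x_k\in B_k$ that lies in every member of $\mathcal F_k$ of radius at most $T_k$. Then $x_k$ lies in every member of $\mathcal F_k$. Indeed, let $B(y,R)\in\mathcal F_k$ with $R>T_k$ and take $w\in B(y,R)\cap B_k$. The linked balls $B(c,T_k)$, $B(w,T_k)$, $B(y,R-T_k)$ have a common point $m$. The ball $B(m,T_k)$ belongs to $\mathcal F_k$ and is contained in $B(y,R)$.

Both $B(c,s)$ and $B(a_l,r_l+s)$ belong to $\mathcal F_k$. Hence $\|x_k-c\|\le s$ and $\dist(x_k,B_l)\le s$, which means that $B(x_k,s)\in\mathcal F_l$. Therefore $\|x_k-x_l\|\le s$ for all $k,l$. By (i) the balls $B(x_k,s/2)$ have a common point $c'$, and it has the required properties.
\end{proof}

\section{Triangles and planes}

For $a=(a_1,a_2,a_3)\in X^3$ let
\[
\sigma(a):=(\|a_1-a_2\|,\|a_2-a_3\|,\|a_3-a_1\|).
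\]
We call $a$ a \emph{triangle} if these numbers satisfy all three triangle inequalities strictly. In that case $a_2-a_1$ and $a_3-a_1$ are linearly independent. When $a$ lies in a plane, this pair of vectors defines its \emph{orientation}. Triangles $a,a'$ are \emph{congruent} if $\sigma(a)=\sigma(a')$.

Property $(E_3)$ does not directly compare two congruent triangles. We compare them by moving one into the other while keeping the side lengths fixed.

\begin{lemma}\label{local}
Let $F\subset X$ be a finite-dimensional subspace and let $a\in F^3$ be a triangle.

\emph{(i)} $\sigma$ maps every neighborhood of $a$ in $F^3$ onto a neighborhood of $\sigma(a)$.

\emph{(ii)} If $(E_3)$ holds, then $a$ has a neighborhood $U$ in $F^3$ such that $\rho(a';r)=\rho(a;r)$ for every $r$ and every $a'\in U$ congruent to $a$.
\end{lemma}

\begin{proof}
Indices are taken modulo $3$. Let $u_i:=(a_i-a_{i+1})/\|a_i-a_{i+1}\|$ and
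\[
V:=\{(t_1u_1,t_2u_2,t_3u_3)\mid t_1,t_2,t_3\in\mathbb R\}.
\]
Let $\pi:F^3\to F^3/V$ be the quotient map. Then $\Phi:=(\sigma,\pi)$ is a Lipschitz map between spaces of equal dimension. The subdifferential of the norm of $F$ has a closed graph and convex values. So every $L\in\partial\Phi(a)$ has the form
\[
Lh=(f_1(h_1-h_2),f_2(h_2-h_3),f_3(h_3-h_1),\pi h),\qquad f_i\in J(u_i).
\]
Put $\alpha_i:=f_i(u_{i+1})$. If $\alpha_i=1$, then $f_i(a_i-a_{i+2})=\|a_i-a_{i+1}\|+\|a_{i+1}-a_{i+2}\|$, which is impossible for a triangle. Thus $\alpha_i\in[-1,1)$ for every $i$, and so $\alpha_1\alpha_2\alpha_3\ne1$.

If $Lh=0$, then $h_i=t_iu_i$ with $t_i=\alpha_it_{i+1}$ for every $i$, which forces $h=0$. By (F6), $\Phi$ is a bi-Lipschitz homeomorphism of a neighborhood $U$ of $a$ onto a convex neighborhood of $\Phi(a)$. This proves (i).

Let $a'\in U$ be congruent to $a$. Then $a(t):=\Phi^{-1}((1-t)\Phi(a)+t\Phi(a'))$, $t\in[0,1]$, is a Lipschitz path of congruent triangles, and $g(t):=\rho(a(t);r)$ is Lipschitz. Take $t\in(0,1)$ at which both are differentiable and put $b:=\dot a(t)$. Since the side lengths are constant,
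\[
\|a_i(t)-a_j(t)+h(b_i-b_j)\|=\|a_i(t)-a_j(t)\|+o(h)\qquad(h\to0).
\]
Hence $\{(a_i(t),hb_i)\}_i$ is accretive for every real $h$. By $(E_3)$,
\[
g(t)\le\rho(a(t)+hb;r)=g(t+h)+o(h).
\]
This holds for both signs of $h$, so $g'(t)=0$. Thus $g$ is constant.
\end{proof}

The following is a form of the monotonicity lemma for normed planes (see \cite{MSW}).

\begin{lemma}\label{arc}
Let $x,v\in X$ be linearly independent and let $\|x\|,q,s$ satisfy the strict triangle inequalities. Then the set
$\{y\in\mathbb Rx+\mathbb R_+v\mid\|y\|=q,\ \|y-x\|=s\}$
is non-empty and connected.
\end{lemma}

\begin{proof}
Let $y$ run along the half-circle $\{y\in\mathbb Rx+\mathbb R_+v\mid\|y\|=q\}$, starting from $qx/\|x\|$. Then $\|y-x\|$ varies continuously from $|q-\|x\||<s$ to $q+\|x\|>s$. It suffices to show that it is non-decreasing. Let $y_1$ precede $y_2$, neither being an end-point. The ray $\mathbb R_+y_1$ cuts the segment from $x$ to $y_2$ at a point $w$, and $\|y_1-w\|=|q-\|w\||\le\|y_2-w\|$. Therefore
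$\|y_1-x\|\le\|y_2-w\|+\|w-x\|=\|y_2-x\|$.
\end{proof}

In particular, in any plane one can build a triangle congruent to a given one, with a prescribed direction of $a_2-a_1$ and a prescribed orientation.

\begin{proposition}\label{congr}
Assume $(E_3)$. Let $a,a'$ be congruent triangles in a finite-dimensional subspace $F$. If $\dim F=2$, assume also that they have the same orientation. Then $\rho(a;r)=\rho(a';r)$ for every $r$.
\end{proposition}

\begin{proof}
After translations, $a_1=a_1'=0$. By the assumptions there is a continuous path $(x(t),v(t))$, $t\in[0,1]$, of linearly independent pairs in $F$ from $(a_2,a_3)$ to $(a_2',a_3')$. We normalize it so that $\|x(t)\|=\|a_2\|$. The set
\[
\Gamma:=\{(t,y)\mid t\in[0,1],\ y\in\mathbb Rx(t)+\mathbb R_+v(t),\ \sigma(0,x(t),y)=\sigma(a)\}
\]
is compact. By Lemma \ref{arc}, it projects onto $[0,1]$ with connected fibers, so it is connected. By Lemma \ref{local}, the function $(t,y)\mapsto\rho((0,x(t),y);r)$ is locally constant on $\Gamma$. Hence it takes the same value at $(0,a_3)$ and at $(1,a_3')$.
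\end{proof}

\begin{proposition}\label{hilbert}
If $X$ is uniformly non-square and $(E_3)$ holds, then $X$ is a Hilbert space.
\end{proposition}

\begin{proof}
By (F4), $X$ is reflexive, so the infimum defining $\rho$ is attained. For a triangle $a$ let $m(a):=\|a_3-\frac12(a_1+a_2)\|$. We claim that, for congruent and equally oriented triangles $a,a'$ in a plane,
\begin{equation}\label{median}
\frac{a_2-a_1}{\|a_2-a_1\|}\text{ is an extreme point of }B_X\quad\Longrightarrow\quad m(a)\le m(a').
\end{equation}
Indeed, let $h:=\frac12\|a_2-a_1\|$ and $r:=(h,h,m(a'))$. By Proposition \ref{congr}, $\rho(a;r)=\rho(a';r)\le0$. So there is $x\in B(a_1,h)\cap B(a_2,h)\cap B(a_3,m(a'))$. The extreme point in (\ref{median}) is the average of $(x-a_1)/h$ and $(a_2-x)/h$, which both lie in $B_X$. Hence $x=\frac12(a_1+a_2)$, and the claim follows.

\smallskip

We show next that $X$ is strictly convex. Otherwise, some supporting hyperplane meets $B_X$ in more than one point. By the Krein--Milman theorem it contains two distinct extreme points $u,v$ of $B_X$. Then $\|u+v\|=2$, and $0<\|u-v\|<2$ because $X$ is uniformly non-square. So $(-u,u,v)$ is a triangle in the plane $P:=\operatorname{span}\{u,v\}$.

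Choose $w\in P$ such that $(-v,v,w)$ is congruent to $(-u,u,v)$ and has the same orientation. The latter means that $w=-\alpha u+\beta v$ with $\alpha>0$. We have $\|v+w\|=2$, and (\ref{median}) with $a=(-v,v,w)$ gives $\|w\|\le1$. Fix $g\in J(v+w)$. Then $g(v)=g(w)=1$. Put $\gamma:=g(u)$.

If $\gamma=1$, then $\beta=1+\alpha$ and $v=(w+\alpha u)/(1+\alpha)$, contrary to the extremality of $v$. If $\gamma=-1$, then $\|u-v\|=2$, which is also false. Hence $|\gamma|<1$.

The norm coincides with $g$ on $\mathbb R_+v+\mathbb R_+w$, a neighborhood of $y:=v+w$ in $P$. Thus, for a small $h>0$, the triple $a:=(y-hu,y+hu,0)$ has
\[
\sigma(a)=(2h,\ 2+h\gamma,\ 2-h\gamma),\qquad m(a)=2.
\]
Since $|\gamma|<1$, it is a triangle. For every unit vector $e\in P$ there is a triangle $(y_e-he,y_e+he,0)$ in $P$ that is congruent to $a$ and has the same orientation. As $u$ is extreme, (\ref{median}) gives $\|y_e\|\ge2$. For $g_e\in J(y_e)$ we get
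\[
4\le g_e(y_e-he)+g_e(y_e+he)\le\|y_e-he\|+\|y_e+he\|=4.
\]
Therefore $g_e(y_e\pm he)=\|y_e\pm he\|=2\pm h\gamma$, and so $g_e(e)=\gamma$.

The vectors $y_e\pm he$ are linearly independent. Hence $g_e|_P$ equals $1$ on a non-degenerate segment of the unit circle of $P$. Only countably many functionals on $P$ have this property. Each of them takes the value $\gamma\in(-1,1)$ at exactly two points of the circle. Since $e$ is an arbitrary point of the circle, this is a contradiction.

\smallskip

Thus every unit vector is an extreme point of $B_X$. Let $P$ be any plane. For linearly independent unit vectors $x,y\in P$, the triple $(x,y,0)$ is a triangle. Interchanging $x$ and $y$ reverses its orientation and changes neither $\sigma$ nor $m$. By (\ref{median}), $\|x+y\|=2m(x,y,0)$ depends only on $\|x-y\|\in(0,2)$. The values $\|x-y\|=0$ and $\|x-y\|=2$ correspond to $y=x$ and $y=-x$. By (F5), $P$ is Euclidean. So the parallelogram law holds in $X$.
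\end{proof}

\begin{proposition}\label{dich}
If $(E_3)$ holds, then $X$ is a Hilbert space or $(I_3)$ holds.
\end{proposition}

\begin{proof}
By Proposition \ref{hilbert} we may assume that there are unit vectors $u_n,v_n$ with $\|u_n\pm v_n\|\to2$. Let $a\in X^3$ and $h:=\frac12\diam a$. If $a$ is not a triangle, then its three points lie on a polygonal path of length $2h$, and the point halfway along the path shows that $\rad a\le h$.

Let $a$ be a triangle. Write $\|a_i-a_j\|=g_i+g_j$ for $i\ne j$, and number the points so that $g_1\ge g_2\ge g_3>0$. Then $2h=g_1+g_2$. Put
\[
b^n:=(g_1u_n,-g_2u_n,g_3v_n).
\]
These three points lie in $B((g_1-h)u_n,h)$, so $\rad b^n\le h$. For $\alpha,\beta\ge0$ we have
\[
\alpha+\beta\ge\|\alpha u_n\pm\beta v_n\|\ge\alpha+\beta-\max\{\alpha,\beta\}(2-\|u_n\pm v_n\|).
\]
Hence $\sigma(b^n)\to\sigma(a)$, and $b^n$ is a triangle for large $n$. If $\dim X=2$, we replace $v_n$ by $-v_n$ when necessary, so that $b^n$ has the orientation of $a$.

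By Lemma \ref{local} (i) there are triangles $a^n\to a$ with $\sigma(a^n)=\sigma(b^n)$. For large $n$, Proposition \ref{congr} gives $\rad a^n=\rad b^n\le h$. Thus $\rad a\le h$.
\end{proof}

\section{Families of arbitrary cardinality}

For more than three points we do not move a family rigidly. Given a family that violates $(I_\kappa)$, we replace it by a family in $B_X$ of nearly the same radius whose points are all far apart. The new family can be shrunk in an accretive way, and this contradicts $(E_\kappa)$.

\begin{proposition}\label{step}
Let $\kappa\ge4$ be a cardinal. If $(E_\kappa)$ holds and $(I_\lambda)$ holds for every $\lambda<\kappa$, then $(I_\kappa)$ holds.
\end{proposition}

\begin{proof}
Otherwise, there is a bounded family $y^0=(y_i^0)_{i\in I}$ with $|I|=\kappa$, $\rad y^0=1$, and $\diam y^0=2d<2$. Put $\tau:=(1-d)/2\in(0,\frac12)$.

Let $\varepsilon\in(0,1)$ and $s\in(1-\varepsilon,1)$. For a suitable $c\in X$, the family $y_i:=s(y^0_i-c)$ satisfies
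\[
\|y_i\|\le1,\qquad\diam y\le2d,\qquad\rad y=s>1-\varepsilon.
\]
Note that $d$ and $\tau$ do not depend on $\varepsilon$. Define
\[
Q_i:=\{q\in B_X\mid\|y_i-\tau q\|\le1-\tau\},\qquad i\in I.
\]
Then
\begin{equation}\label{slice}
f(q)\ge1-\frac{1-f(y_i)}\tau\qquad\forall f\in B_{X^*},\ q\in Q_i.
\end{equation}

Let $S\subset I$ with $|S|+1<\kappa$. The balls $B(0,2\tau)$ and $B(y_i,d)$, $i\in S$, are linked. By Lemma \ref{I} (i) they have a common point, which we write as $2\tau p_S$. If $\|q-2p_S\|\le1$, then $\|y_i-\tau q\|\le d+\tau=1-\tau$ for $i\in S$. Therefore
\begin{equation}\label{pS}
p_S\in B_X\cap B(2p_S,1)\subset Q_i\qquad\forall i\in S.
\end{equation}

We claim that, for every sufficiently small $\varepsilon$, there are points $q_i$, $i\in I$, with
\begin{equation}\label{far}
q_i\in Q_i,\qquad\|q_i-q_j\|\ge2-\tau\quad(i\ne j).
\end{equation}

\emph{Proof of (\ref{far}) for finite $\kappa=n$.} The function $\rad$ is the distance to the diagonal in $X^n$ with the maximum norm. By the Hahn--Banach theorem there are $\alpha_i\ge0$ and $f_i\in B_{X^*}$, independent of $\varepsilon$, such that
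\[
\sum_i\alpha_i=1,\qquad\sum_i\alpha_if_i=0,\qquad\sum_i\alpha_if_i(y_i^0)=1.
\]
If $\alpha_k=0$, then $(y_i^0)_{i\ne k}$ has radius at least $1$, contrary to $(I_{n-1})$. So $\alpha_*:=\min_i\alpha_i>0$. From $\sum_i\alpha_i(1-f_i(y_i))=1-s<\varepsilon$ we get $1-f_i(y_i)\le\varepsilon/\alpha_*$. By (\ref{slice}),
\[
f_i\ge1-\eta\ \text{ on }Q_i,\qquad\text{where }\eta:=\varepsilon/(\alpha_*\tau).
\]
Let $|S|=n-2$ and $\alpha(S):=\sum_{i\in S}\alpha_i$. By (\ref{pS}),
\[
0=\sum_i\alpha_if_i(p_S)\ge(1-\eta)\alpha(S)-(1-\alpha(S)).
\]
Since $\varepsilon$ is arbitrary, $\alpha(S)\le\frac12$. The average of $\alpha(S)$ over all such $S$ is $(n-2)/n$. This forces $n=4$ and $\alpha(S)=\frac12$ for every two-element set $S$. Hence all $\alpha_i$ are equal and $\sum_if_i=0$. It follows that $f_k(p_S)\le-1+2\eta$ for $k\notin S$.

Identify $I$ with $\mathbb Z/4\mathbb Z$ and set $q_i:=p_{\{i,i+1\}}\in Q_i$. For $i\ne j$ take $k\in\{i,i+1\}\setminus\{j,j+1\}$. Then $f_k(q_i-q_j)\ge2-3\eta$, which gives (\ref{far}) for small $\varepsilon$.

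\smallskip

\emph{Proof of (\ref{far}) for infinite $\kappa$.} Assume that $t:=\sqrt\varepsilon\le\tau^2/4$. We first show that for every $S\subset I$ with $|S|<\kappa$ there are $q\in X$ and $j\in I$ such that
\begin{equation}\label{fresh}
q\in Q_i\quad\forall i\in S,\qquad\dist(q,Q_j)\ge2-\tau.
\end{equation}
Let $p:=p_S$. Since $\rad y>1-\varepsilon$, there is $j$ such that $w:=y_j-tp$ has $\|w\|>1-\varepsilon$. Put $N:=2/t$ and $R:=N(\|w\|+\varepsilon)-1>0$. The balls $B_X$, $B(2p,1)$, and $B(-Nw,R)$ are linked, because
\[
\|2p\|\le2,\qquad\|Nw\|\le R+1,\qquad\|2p+Nw\|=N\|y_j\|\le R+1.
\]
By Lemma \ref{I} (i) they have a common point $q$, and by (\ref{pS}), $q\in Q_i$ for $i\in S$.

Take $f\in J(w)$. From $f(q)+N\|w\|\le R$ we get $f(q)\le2t-1$. On the other hand, $f(y_j)\ge\|w\|-t\ge1-2t$, so $f\ge1-2t/\tau$ on $Q_j$ by (\ref{slice}). Hence $\dist(q,Q_j)\ge2-4t/\tau\ge2-\tau$, which proves (\ref{fresh}).

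Identify $I$ with the initial ordinal of cardinality $\kappa$. By transfinite recursion on $l\in I$, let $q_l$ and $j(l)$ be the point and the index given by (\ref{fresh}) for
\[
S_l:=\{l\}\cup\{j(k)\mid k<l\}.
\]
This is possible because $|S_l|<\kappa$. Then $q_l\in Q_l$. For $k<l$ we also have $q_l\in Q_{j(k)}$, so $\|q_k-q_l\|\ge2-\tau$. This proves (\ref{far}).

\smallskip

\emph{Conclusion.} Fix $\varepsilon<\tau^3/8$ for which (\ref{far}) holds. Put $\theta:=\tau/8$ and
\[
a_i:=(1-\theta)q_i+\theta y_i,\qquad b_i:=\theta\big((1-\tau)q_i-y_i\big).
\]
Let $i\neq j$. Since $\|a_i-q_i\|\le\tau/4$, we have $\|a_i-a_j\|\ge2-3\tau/2>1$. For the same reason, every $f\in J(a_i-a_j)$ satisfies $f(q_i-q_j)\ge2-2\tau$. Recalling that $d=1-2\tau$, we find
\[
f(b_i-b_j)\ge\theta\big(2(1-\tau)^2-2d\big)=2\theta\tau^2>0.
\]
Thus $\{(a_i,b_i)\}_i$ is accretive. As $a_i+b_i=(1-\theta\tau)q_i$, property $(E_\kappa)$ gives
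\[
\rad a\le\rad(a+b)\le1-\theta\tau.
\]

Since $q_i\in Q_i$, we can write $y_i=\tau q_i+(1-\tau)w_i$ with $w_i\in B_X$. A direct computation shows that
\[
y_i=\mu a_i+(1-\mu)w_i,\qquad\text{where }\mu:=\frac{\tau}{1-\theta+\theta\tau}\in[\tau,1].
\]
By the convexity of $\rad$,
\[
1-\varepsilon<\rad y\le\mu(1-\theta\tau)+1-\mu\le1-\tau^3/8,
\]
contrary to the choice of $\varepsilon$.
\end{proof}

\section{Characterizations}

We recall some facts on the mild solutions of $u'+Au\ni f$, where $A$ is accretive and $f$ is locally integrable (see \cite{Benilan,Crandall}). Mild solutions are the continuous functions that are, on compact intervals, uniform limits of solutions of implicit Euler schemes. They take values in $\overline{D(A)}$. They are preserved by restriction, translation in time, and concatenation, and by uniform limits when the right-hand sides converge in $L^1$. Two mild solutions $u,v$ with right-hand sides $f,g$ satisfy B\'enilan's inequality
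\begin{equation}\label{ben}
\|u(t)-v(t)\|\le\|u(s)-v(s)\|+\int_s^t[u(\xi)-v(\xi),f(\xi)-g(\xi)]\,d\xi,\quad s\le t.
\end{equation}
We say that $A$ \emph{generates a semigroup} if $u'+Au\ni0$, $u(0)=x$, has a mild solution on $[0,\infty)$ for every $x\in\overline{D(A)}$. Every $m$-accretive operator does so \cite{CL1}. The next lemma is a standard consequence of (\ref{ben}).

\begin{lemma}\label{gen}
Let $A$ be maximal accretive. If $A-y:=\{(a,b-y)\mid(a,b)\in A\}$ generates a semigroup for every $y\in X$, then $A$ is $m$-accretive.
\end{lemma}

\begin{proof}
For every $x\in\overline{D(A)}$, the problem $u'+Au\ni f$, $u(0)=x$, has a mild solution when $f$ is constant. By concatenation the same holds for step functions. By (\ref{ben}) and density it holds for every locally integrable $f$.

Fix $z\in X$. By (\ref{ben}), the map that sends $w$ to the solution with $f=z-w$ is a strict contraction of $C([0,\frac12];X)$. Hence $u'+Au\ni z-u$, $u(0)=x$, has a unique mild solution on $[0,\frac12]$, and then on $[0,\infty)$. Denote it by $T(t)x$. By uniqueness, the maps $T(t)$ form a semigroup on $\overline{D(A)}$.

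By (\ref{ben}), the function $\phi(t):=\|T(t)x-T(t)x'\|$ satisfies $\phi(t)+\int_s^t\phi\le\phi(s)$ for $s\le t$. So $\phi(1)\le\frac12\phi(0)$, and $T(1)$ has a unique fixed point $x$. Every $T(t)$ commutes with $T(1)$ and therefore fixes $x$.

Thus the constant $x$ is a mild solution with right-hand side $z-x$. For $(a,b)\in A$, the constant $a$ is a mild solution with right-hand side $b$. Now (\ref{ben}) gives $[x-a,z-x-b]\ge0$. By maximality, $(x,z-x)\in A$.
\end{proof}

\begin{theorem}\label{main}
For a real Banach space $X$ the following are equivalent:

\emph{(i)} every maximal accretive operator in $X$ is $m$-accretive;

\emph{(ii)} every maximal accretive operator $A$ with $\operatorname{int}D(A)\ne\emptyset$ generates a semigroup;

\emph{(iii)} every maximal accretive operator $A$ with $\operatorname{int}D(A)\ne\emptyset$ is $m$-accretive;

\emph{(iv)} every firmly nonexpansive map from a subset of $X$ into $X$ has a firmly nonexpansive extension to $X$;

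\emph{(v)} $X$ is a Hilbert space or $X$ is hyperconvex, that is, isometric to $C(K)$ for an extremally disconnected compact Hausdorff space $K$.
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (iv) By Zorn's lemma, both conditions say that every accretive operator has an $m$-accretive extension.

(i) $\Rightarrow$ (ii) is the Crandall--Liggett theorem \cite{CL1}.

(ii) $\Rightarrow$ (iii) follows from Lemma \ref{gen}, since $A-y$ is maximal accretive and has the same domain as $A$.

(iii) $\Rightarrow$ (v) By Lemma \ref{E} (ii), $(E_\kappa)$ holds for every $\kappa$. If $X$ is not a Hilbert space, then $(I_3)$ holds by Proposition \ref{dich}. By Proposition \ref{step} and transfinite induction, $(I_\kappa)$ holds for every $\kappa$. Lemma \ref{I} (ii) shows that $X$ is hyperconvex, and (F1) gives its representation.

(v) $\Rightarrow$ (i) For a Hilbert space this is Minty's theorem \cite{Minty}. For a hyperconvex space it is Theorem \ref{ext} with $H=X$.
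\end{proof}

\begin{corollary}
Assume that every maximal accretive operator in $X$ is $m$-accretive.

\emph{(i)} If $\dim X=n<\infty$, then $X$ is isometric to $\ell^2_n$ or to $\ell^\infty_n$.

\emph{(ii)} If $X$ is infinite-dimensional and is separable or reflexive, then $X$ is a Hilbert space.

\emph{(iii)} If $X$ is the underlying real space of a complex Banach space, then $X$ is a Hilbert space.
\end{corollary}

\begin{proof}
Let $K$ be compact and extremally disconnected. If $K$ is finite, then $C(K)=\ell^\infty_n$. If $K$ is infinite, then $C(K)$ contains a copy of $\ell^\infty$. This gives (i) and (ii). Distinct extreme points of the unit ball of $C(K)$ are at distance $2$, while in a complex space $e^{it}u$ is extreme whenever $u$ is. This gives (iii).
\end{proof}

The same arguments settle the extension problem for small operators.

\begin{theorem}\label{three}
Every accretive operator in $X$ with at most three elements has an $m$-accretive extension iff $X$ is a Hilbert space or any three linked balls in $X$ have a common point.
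\end{theorem}

\begin{proof}
The direct implication follows from Lemma \ref{E} (i), Proposition \ref{dich}, and Lemma \ref{I} (i).

For the converse, the Hilbert case is Minty's theorem. In the other case let $D(A)=\{a_1,a_2,a_3\}$ and write $\|a_i-a_j\|=g_i+g_j$ for $i\ne j$, with $g_i\ge0$. Let $m$ be a common point of the balls $B(a_i,g_i)$. Then $\|a_i-a_j\|=\|a_i-m\|+\|m-a_j\|$ for $i\ne j$. So the union $H$ of the segments from $m$ to the points $a_i$, with the metric induced by the norm, is a compact metric tree. Such trees are hyperconvex (see \cite{Lang}), and Theorem \ref{ext} applies.
\end{proof}

\begin{theorem}\label{four}
For a real Banach space $X$ the following are equivalent:

\emph{(i)} every accretive operator with a relatively compact domain has an $m$-accretive extension;

\emph{(ii)} every accretive operator with at most four elements has an $m$-accretive extension;

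\emph{(iii)} $X$ is a Hilbert space or an $L^1$-predual.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) is obvious.

(ii) $\Rightarrow$ (iii) By Lemma \ref{E} (i), $(E_4)$ holds. If $X$ is not a Hilbert space, Propositions \ref{dich} and \ref{step} give $(I_4)$. By Lemma \ref{I} (i) and (F3), $X$ is an $L^1$-predual.

(iii) $\Rightarrow$ (i) follows from Minty's theorem and Corollary \ref{compact}.
\end{proof}

\begin{remark}
In Theorem \ref{four} (ii), four cannot be replaced by three. In $\ell^1_3$ any three points have a coordinatewise median $m$, so the proof of Theorem \ref{three} shows that accretive operators with three elements have $m$-accretive extensions. Now define $T$ by
\begin{align*}
T(2e_1)&=(1,1,1),&T(-2e_1)&=(-1,1,-1),\\
T(2e_3)&=(-1,-1,1),&T(-2e_3)&=(1,-1,-1).
\end{align*}
For distinct $x,y$ in the domain, $x-y$ and $Tx-Ty$ both have norm $4$ and have no coordinates of opposite signs. So they have a common norming functional, and $T$ is firmly nonexpansive. The sum of the distances from any point to the four values of $T$ is at least $12$. Hence $T$ has no nonexpansive extension to the origin.
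\end{remark}

\begin{remark}
In Theorem \ref{four} (i), relative compactness cannot be replaced by boundedness, even for countable operators. In the $L^1$-predual $c_0$ let $a_k:=e_k$ and $b_k:=-\frac12(e_1+\dots+e_k)$. For $k<l$, the $k$-th coordinate functional belongs to $J(a_k-a_l)$ and vanishes at $b_k-b_l$. So $\{(a_k,b_k)\}_k$ is accretive. If it had an $m$-accretive extension, then (\ref{res}) with $z=0$ would give $x\in c_0$ with $\|x-e_k\|\le\frac12$ for every $k$, which is impossible.
\end{remark}

\end{document}
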